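\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\gr}{gr}
\def\P{{\mathbb P}}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fn}{\mathfrak n}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Qu}[Thm]{Question}
\newtheorem{Nota}[Thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Isomorphic projections, Castelnuovo regularity and syzygies}
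\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^n$ be a closed subscheme of dimension $r$ in characteristic zero, and let $Y$ be an
isomorphic projection of $X$ from a center $\P^{t-1}$. Ahn and Kwak bounded the normality, regularity and
syzygies of $Y$ when $X$ satisfies property $\mathbf N_{2,p}$ and $t<p$.

We first extend their theorem to property $\mathbf N_{d,p}$ for every $d$. We then bound $\reg(Y)$ for an
arbitrary $X$ in terms of $r$, $t$ and $d=\reg(X)$. We prove that $\reg(Y)\le\binom{t+d}{t+1}$ if $r\le t+1$
or $d\ge 10(r-1)$, hence for all but finitely many pairs $(d,t)$ in each dimension. Smooth varieties of every
dimension attain this bound. It fails in general: for $r$ large in terms of $d$ and $t$, we prove that the
optimal bound is $t(d-1)+r(d-2)+2$.
\end{abstract}

\maketitle
\noindent 2020 Mathematics Subject Classification: 14N05, 13D02.\\
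Keywords: isomorphic projection, Castelnuovo--Mumford regularity, property $\mathbf N_{d,p}$, exterior powers of complexes.

\tableofcontents

\section{Introduction}
Let $X\subset\P^n$ be a closed subscheme of dimension $r$ over an algebraically closed field $\Bbbk$ of
characteristic zero, and let $R=\Bbbk[x_0,\dots,x_n]$. A homogeneous ideal $I$ satisfies property
$\mathbf N_{d,p}$ if $\Tor_i^R(R/I,\Bbbk)_j=0$ for all $i\le p$ and $j\ge d+i$ (cf.~\cite{EGHP}). The scheme $X$
satisfies it scheme-theoretically if some ideal defining $X$ does. We allow $p=\infty$; for the saturated ideal
$I_X$ this means $\reg(X)\le d$. Suppose that the projection from a linear space $\Lambda=\P^{t-1}$ disjoint
from $X$ maps $X$ isomorphically onto $Y\subset\P^{n-t}$. How much worse can the regularity of $Y$ be than that of $X$?

The known answers mostly concern schemes defined by quadrics. After work of Alzati--Russo \cite{AR},
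Kwak--Park \cite{KP} and Choi--Kwak--Park \cite{CKP}, Ahn and Kwak \cite[Theorem 3.1]{AK1} proved that if a
reduced scheme $X$ satisfies $\mathbf N_{2,p}$ scheme-theoretically and $t<p$, then
$H^1(\cI_X(m))=H^1(\cI_Y(m))$ for $m\ge t+1$ and $\reg(Y)\le\max\{\reg(X),t+2\}$. If $I_X$ itself satisfies
$\mathbf N_{2,p}$, then $I_Y$ satisfies $\mathbf N_{t+2,p-t}$. Projections from a point were studied further in
\cite{BP} under condition $K_2$, and in \cite{AK2} through the regularity of partial elimination ideals, with
applications to successive projections.

For general $d$, multisecants suggest what should replace $t+2$. Under $\mathbf N_{d,t+1}$, a finite section
$X\cap\P^{t+1}$ has length at most
\[b:=\binom{t+d}{t+1}\]
(cf.~\cite{EGHP}, \cite{AK1}, \cite{AHK}), so $b$ bounds the length of a finite intersection of $Y$ with a line.
One therefore hopes that $\reg(X)\le d$ implies $\reg(Y)\le b$. We prove this for $r\le t+1$, in particular for
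all curves and surfaces, and for $d\ge10(r-1)$. It is false in general, already for reduced threefolds, because
there are examples with regularity at least
\[c:=t(d-1)+r(d-2)+2 .\]
For $r\ge3\binom{t+d-1}{t}$ we prove that $\reg(Y)\le c$. Thus \emph{the optimal bound is $\max\{b,c\}$ as soon as
one of $r,d,t$ is large compared with the other two}. In the remaining range we determine the optimal bound only
up to a factor of two.

The paper is organized as follows. Section 2 collects facts on exterior powers of complexes. In Section 3 we
extend the theorem of Ahn and Kwak to $\mathbf N_{d,p}$ (Theorem~\ref{thm:Ndp}); the bound there is $b$ plus a
multiple of $d-2$. Section 4 contains the main result, Theorem~\ref{thm:main}, which sharpens this bound for
$d$-regular schemes. In Section 5 we construct the extremal examples and deduce optimality (Corollary~\ref{cor:opt}).

We use the graded mapping cone of \cite{AK1} to pass from $\P^n$ to $\P^{n-t}$. Bounding regularity by a
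determinantal complex that is exact off $Y$ is the method of Gruson, Lazarsfeld and Peskine \cite{GLP}. For
$p=t+1$, Theorem~\ref{thm:Ndp} amounts to the known Buchsbaum--Rim estimate for modules of finite length
(cf.~\cite{CFN}). The gain for larger $p$ comes from applying Schur functors to a truncated resolution, an idea
from Yang's proof of the Eisenbud--Huneke--Ulrich conjecture \cite{Y}. The optimal bounds need more, namely the
multiplication by the eliminated variables.

\section{Exterior powers of complexes}

\begin{Nota}
Throughout, $d\ge2$, $t\ge1$, and $b,c$ are as above.
\begin{itemize}
\item $S=\Bbbk[x_t,\dots,x_n]$, $U=\langle x_0,\dots,x_{t-1}\rangle$ and $\Lambda=Z(x_t,\dots,x_n)$.
Monomials in $x_0,\dots,x_{t-1}$ are written $x^\beta$.
\item $X$ is a nonempty closed subscheme, not necessarily reduced, with $X\cap\Lambda=\emptyset$. The projection
$\pi_\Lambda:X\to Y\subset\P^{n-t}$ is an isomorphism. We exclude the trivial case $Y=\P^{n-t}$.
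\item $\cO=\cO_{\P^{n-t}}$ and $\cI=\cI_Y$. A complex of graded $S$-modules and its sheafification are denoted by the same letter.
\item $G=\bigoplus_{i=0}^{d-1}\Sym^i(U)\otimes S(-i)$, of rank $g=\binom{t+d-1}{t}$. Its quotients $G'$ and $G''$
are the sums over $i\ge1$ and $i\ge2$. The rank of $G''$ is $h=g-t-1$.
\end{itemize}
\end{Nota}

Counting monomials gives
\begin{equation}\label{eq:b}
b=\sum_\beta\max\{d-|\beta|,0\}.
\end{equation}

Complexes are indexed homologically and, unless shifted, vanish in negative degrees. We write $\cH_i$ for homology
sheaves and $\HH^j$ for hypercohomology, so that $\HH^j(F[i])=\HH^{i+j}(F)$. The complex $\wedge^jF$ is the summand
of $F^{\otimes j}$ on which the symmetric group acts by the sign character. Hence $\wedge^j$ preserves
quasi-isomorphisms between complexes of vector bundles.

\begin{Def}
A complex $F$ is \emph{$\rho$-bounded} if each $F_i$ is a finite direct sum of $\cO(-a)$ (or $S(-a)$) with
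$a\le\rho+i$. For any complex of sheaves $F$, a class in $\HH^j(F)$ has \emph{level $\ge i$} if it comes from the
truncation $\tau_{\ge i}F=(\cdots\to F_{i+1}\to\ker\partial_i)$. Every class has level $\ge0$.
\end{Def}

Bounds add under tensor products, and $\wedge^jF$ is $j\rho$-bounded if $F$ is $\rho$-bounded.

\begin{Lem}\label{lem:van}\leavevmode
\begin{enumerate}
\item[(a)] If $F$ is $\rho$-bounded, then $\HH^j(F(m))=0$ for $j\ge1$ and $m+j\ge\rho$.
\item[(b)] If $F$ is exact off $Y$ and $i+j>r$, then every class of level $\ge i$ in $\HH^j(F)$ is zero.
\item[(c)] A map of complexes which is zero on all homology sheaves raises the level by one.
\item[(d)] Let $0\to F'\to F\to F''\to0$ be exact, and suppose that each sequence
$0\to\cH_iF'\to\cH_iF\to\cH_iF''\to0$ is split exact. Then the connecting map $\HH^j(F'')\to\HH^{j+1}(F')$ raises the level by one.
\end{enumerate}
\end{Lem}
\begin{proof}
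In (a) all groups $H^{i+j}(F_i(m))$ vanish. In (b), $H^{i'+j}(\cH_{i'}F)=0$ for all $i'\ge i$. Part (c) follows from the exact sequence
\[\HH^j(\tau_{\ge i+1}F)\to\HH^j(\tau_{\ge i}F)\to H^{i+j}(\cH_iF).\]
In (d) the truncations $\tau_{\ge i}$ form a short exact sequence. It maps to the sequence of the $\cH_i[i]$, whose
connecting maps are zero, and we conclude as in (c).
\end{proof}

\begin{Lem}\label{lem:kos}
Let $0\to N\to F\to V\to0$ be an exact sequence of complexes of vector bundles, where $V$ is a bundle of rank $v$
placed in degree $0$. For $j\ge0$, contraction gives exact sequences of complexes
\begin{gather}
\cdots\to T_1\to T_0\to\wedge^jN\to0,\qquad T_l=\wedge^{v+j+l}F\otimes\Sym^lV^*\otimes\det V^*,\label{eq:left}\\
0\to\wedge^jN\to T^0\to T^1\to\cdots,\qquad T^l=\wedge^{j-l}F\otimes\Sym^lV.\label{eq:right}
\end{gather}
Both are locally split as sequences of complexes.
\end{Lem}
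\begin{proof}
Locally $F=N\oplus V$. Then
\[T_l=\bigoplus_{a\ge0}\wedge^{j+a}N\otimes\wedge^{a-l}V^*\otimes\Sym^lV^*,\qquad
T^l=\bigoplus_{a\ge0}\wedge^{j-a}N\otimes\wedge^{a-l}V\otimes\Sym^lV.\]
The summand $a=0$ is $\wedge^jN$. For fixed $a>0$ the factors involving $V$ form a split exact Koszul complex.
\end{proof}

Cutting \eqref{eq:left} into short exact sequences shows that $\HH^i(\wedge^jN(m))=0$ if $\HH^{i+l}(T_l(m))=0$ for all $l\ge0$.

For any map $\varphi:F\to V$ of free modules, $\cdots\to T_1\to T_0\to F\to V$ with $j=1$ is the Buchsbaum--Rim
complex. It is split exact if $\varphi$ is surjective, and it resolves $\coker\varphi$ if the ideal of maximal minors
has grade $\operatorname{rank}F-v+1$ (see \cite[Appendix A2.6]{E}).

\begin{Lem}\label{lem:null}
Let $E$ be a locally free resolution of $\cI$ and let $l\ge2$. The map $E\otimes\wedge^lE\to\wedge^lE$ induced by
$\varepsilon:E\to\cI\subset\cO$ is locally null-homotopic. In particular, $\cI$ annihilates the homology of $\wedge^lE$.
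\end{Lem}
\begin{proof}
Work on an affine open set. The maps $\varepsilon\otimes1$ and $1\otimes\varepsilon$ from $E\otimes E$ to $E$ agree
after composition with the quasi-isomorphism $E\to\cI$, so they are homotopic. Let
$\psi:E^{\otimes(l+1)}\to\wedge^lE$ contract the first factor and antisymmetrize the others. For the transpositions
$s_1=(12)$ and $s_2=(23)$ we get $\psi s_1\simeq\psi$ and $\psi s_2=-\psi$. The relation $s_1s_2s_1=s_2s_1s_2$ gives $-\psi\simeq\psi$.
\end{proof}

\section{Effects of property $\mathbf N_{d,p}$ on isomorphic projections}

The following consequence of the graded mapping cone theorem is due to Ahn and Kwak \cite[Section 2]{AK1}.

\begin{Lem}\label{lem:cone}
Let $I$ define $X$ and satisfy $\mathbf N_{d,p}$ with $p>t$, and put $A=R/I$. Then
$\Tor^S_i(A,\Bbbk)_j=0$ for $i\le p-t$ and $j\ge d+i$. Hence $G\to A$ is surjective, and the minimal free resolution
of its kernel $L$ is $d$-bounded in homological degrees $<p-t$.
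\end{Lem}
\begin{proof}
Since $X\cap\Lambda=\emptyset$, the ring $A$ is finite over $S$. For $S_1=\Bbbk[x_1,\dots,x_n]$ the mapping cone gives exact sequences
\[\Tor^R_{i+1}(A,\Bbbk)_{j+1}\to\Tor_i^{S_1}(A,\Bbbk)_j\xrightarrow{\,x_0\,}\Tor_i^{S_1}(A,\Bbbk)_{j+1}.\]
Take $j$ maximal with nonzero middle term. Then the left term is nonzero, so $j<d+i$ if $i\le p-1$. Repeat for $x_1,\dots,x_{t-1}$.
\end{proof}

\begin{Thm}\label{thm:Ndp}{\bf(Isomorphic projections under $\mathbf N_{d,p}$)}\newline
Suppose that $X$ satisfies $\mathbf N_{d,p}$ scheme-theoretically with an ideal $I$, where $t<p\le\infty$. Put
\[\nu=\max\Big\{1,\ r,\ \Big\lceil\frac{n-t}{p-t}\Big\rceil\Big\},\qquad \mu=\binom{t+d}{t+1}+(\nu-1)(d-2),\]
the fraction being omitted if $p=\infty$. Then:
\begin{enumerate}
\item[(a)] $H^1(\cI_Y(m))\simeq H^1(\cI_X(m))$ for $m\ge\mu-1$, and $\reg(Y)\le\max\{\reg(X),\mu\}$;
\item[(b)] the ideal $I\cap S$, which defines $Y$, satisfies $\mathbf N_{\mu,p-t}$.
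\end{enumerate}
\end{Thm}
\begin{proof}
Put $A=R/I$, $B=S/(I\cap S)$ and $Q=A/B$. The module $Q$ has finite length because $\pi_\Lambda$ is an isomorphism.
We claim that $Q_m=0$ for $m\ge\mu-1$.

Let $s=p-t$, and let $F=(F_{s-1}\to\cdots\to F_0)$ be the beginning of the minimal resolution of $L$, or the whole
resolution if $p=\infty$. It is $d$-bounded. Since $Q=\coker(F_0\to G')$, the map of complexes of sheaves $F\to G'$
is surjective; let $N$ be its kernel. As $m\ge d$, we have $H^i(F_i(m))=0$ for $i\ge1$, so $H^0(F_0(m))$ surjects onto
$\HH^0(F(m))$. Therefore $Q_m\subset\HH^1(N(m))$. By \eqref{eq:left}, it suffices to show that
\[\HH^{k+1}(T_k(m))=0\quad\text{for all }k\ge0,\qquad T_k=\wedge^{g+k}F\otimes\Sym^kG'^*\otimes\det G'^*.\]
By \eqref{eq:b}, $T_k$ is $(b+k(d-1))$-bounded. So Lemma~\ref{lem:van}(a) applies when $m+1\ge b+k(d-2)$, which covers $k<\nu$.

Let $k\ge\nu$. Off $Y$, the complex $F$ is locally quasi-isomorphic to $\cO^g\oplus V[s-1]$ with $V$ free, where
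$V=0$ if $p=\infty$. Hence $\cH_i(T_k)$ is supported on $Y$ for $i<k(s-1)$, and for all $i$ if $p=\infty$. For these $i$
we have $k+1+i>r$. For the other $i$ we have $k+1+i>ks\ge n-t$. Thus $H^{k+1+i}(\cH_i(T_k)(m))=0$ for all $i$, and the claim follows.

The module $\overline Q=(R/I_X)/(S/I_Y)$ is a quotient of $Q$. Part (a) follows from the exact sequences
\[0\to\overline Q_m\to H^1(\cI_Y(m))\to H^1(\cI_X(m))\to0,\qquad 0\to S/I_Y\to R/I_X\to\overline Q\to0.\]
For (b), use $\Tor^S_{i+1}(Q,\Bbbk)_j\to\Tor^S_i(B,\Bbbk)_j\to\Tor^S_i(A,\Bbbk)_j$. For $i\le p-t$ and $j\ge\mu+i$,
the outer terms vanish by the claim and Lemma~\ref{lem:cone}.
\end{proof}

For $d=2$ we have $\mu=t+2$, and we recover \cite[Theorem 3.1]{AK1}. For larger $d$ and finite $p$, the dependence on $n$ cannot be dropped.

\begin{Ex}
Let $t=1$, let $q_0,\dots,q_{n-1}\in S$ be general quadrics, and put
$I_X=(x_0^2-q_0,\ x_0x_1-q_1,\ q_2,\dots,q_{n-1})$. Then $X$ is a finite complete intersection with property
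$\mathbf N_{3,2}$ and $\reg(X)=n+1$. Here $Q=S/(x_1,q_1,\dots,q_{n-1})(-1)$ has finite length and $Q_n\ne0$.
So the projection is isomorphic, and $\reg(Y)\ge n+2>\reg(X)$.
\end{Ex}

\section{The regularity of projected schemes}

In this section $\reg(X)\le d$ and $r\ge1$; for $r=0$, Theorem~\ref{thm:Ndp} already gives $\reg(Y)\le b$.
We set $\binom a2=0$ for $a\le1$.

\begin{Thm}\label{thm:main}{\bf(Isomorphic projections of $d$-regular schemes)}\newline
Let $X\subset\P^n$ be any closed subscheme of dimension $r\ge1$ with $\reg(X)\le d$, and let $Y$ be an isomorphic
projection of $X$ from $\Lambda=\P^{t-1}$. Put $b=\binom{t+d}{t+1}$, $c=t(d-1)+r(d-2)+2$ and $h=\binom{t+d-1}{t}-t-1$. Then:
\begin{enumerate}
\item[(a)] $\reg(Y)\le b+\binom{r-t}{2}$;
\item[(b)] $\reg(Y)\le\max\{b,\ (r-1)(t+4)(d-1)\}$;
\item[(c)] $\reg(Y)\le\max\{c,\ b+\frac12(r+h-1)(d-2)\}$.
\end{enumerate}
\end{Thm}

Put $A=R/I_X$. Let $F$ be the minimal free resolution of $L=\ker(G\to A)$, which is $d$-bounded, and let $\cL$ be
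the sheaf of $L$. The sequence $0\to\cI\to\cL\to G'\to0$ is exact, so
\[E:=\ker(F\to G')\]
is a locally free resolution of $\cI$. Since $E[1]\simeq\Cone(F\to G')$ and this cone is $(d-1)$-bounded, Lemma~\ref{lem:van}(a) gives
\begin{equation}\label{eq:high}
\HH^j(\wedge^lE(m))=0\qquad\text{for }j>l\text{ and }m+j\ge ld.
\end{equation}
The case $l=1$ shows that, to prove $\reg(Y)\le\rho$ for some $\rho\ge d$, we only need $H^1(\cI(\rho-1))=0$.

\subsection*{The action of the eliminated variables}
Let $f_1,\dots,f_{r-1}$ be the first $r-1$ terms of the sequence
\[x_0,\ x_1,\ \dots,\ x_{t-1},\ x_0^2,\ x_0^3,\ \dots.\]
For $J\subset\{1,\dots,r-1\}$ put $d_J=\sum_{i\in J}\deg f_i$. Let $\sigma=\sum_i\deg f_i$ and
$\epsilon=\sigma-(r-1)=\binom{r-t}2$. Then $d_J\le|J|+\epsilon$. On a tensor product or an exterior power of
$\Sym(U)$-modules, let $\theta_i$ be the action of $f_i$ by the Leibniz rule. These operators commute. Let $\fn$ be
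the homogeneous maximal ideal of $\Sym(U)$.

\begin{Lem}\label{lem:depth}
The Koszul cohomology $H^i(\theta_1,\dots,\theta_{r-1};\wedge^l_\Bbbk\fn)$ vanishes for $i<\min\{l,r-1\}$.
\end{Lem}
\begin{proof}
We show by induction on $l$ that $M_{l,a}=\fn^{\otimes l}\otimes\Sym(U)^{\otimes a}$ has no Koszul cohomology in
degrees $<\min\{l+a,r-1\}$. On the polynomial ring $M_{0,a}$, each $\theta_i$ is multiplication by a polynomial. The
first $\min\{a,r-1\}$ of these form a regular sequence: they consist of the first few power sums (at most $a$) in the
$a$ copies of $x_0$, and of linear forms in disjoint sets of other variables. The induction step follows from
$0\to M_{l,a}\to M_{l-1,a+1}\to M_{l-1,a}\to0$. Finally, $\wedge^l\fn$ is a summand of $M_{l,0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $m=b+\epsilon-1$. For a complex $M$ with commuting chain maps $\theta_i:M(-\deg f_i)\to M$, let $\Kos(M)$ be the
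total Koszul complex. It is an iterated extension of the complexes $M(-d_J)[|J|]$.

Let $e_l$ be the least degree occurring in $\wedge^l\fn$, that is, the least sum of the degrees of $l$ distinct nonconstant monomials. By \eqref{eq:b},
\begin{equation}\label{eq:el}
b+e_l\ge(l+1)d.
\end{equation}
Since $e_l/l\to\infty$, we can choose $D>\max\{d,\sigma\}$ so that $S_D\to A_D$ is surjective and
\begin{equation}\label{eq:D}
\max\{D,e_l\}-\sigma\ge(l+1)\reg(Y)\qquad\text{for all }l\ge1.
\end{equation}
Pick $s_i\in S_D$ with $x_i^D-s_i\in I_X$ for $0\le i<t$. The ring $C=R/(x_i^D-s_i)_{i<t}$ is free over $S$ of rank
$q=D^t$, with basis the $x^\beta$ having all $\beta_i<D$. Filter $C$ increasingly by $|\beta|$. Then
\[\gr C=S\otimes(\Bbbk\oplus\bar\fn),\qquad\bar\fn=\fn/(x_0^D,\dots,x_{t-1}^D).\]
Give $L_C=\ker(C\to A)$ the induced filtration. By lifting a free resolution of $\gr L_C$ over $\gr C$, we obtain a
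filtered resolution $\Phi$ of $L_C$ by finitely generated free $C$-modules such that $\gr\Phi$ resolves $\gr L_C$.

\smallskip\noindent\emph{Step 1: reduction.}
Consider the complex of vector bundles $T=\wedge^q_{\cO}\Phi\otimes(\det C)^{-1}$, on which the $\theta_i$ act. The map
$\Phi\to C$ induces $T\to\cO$, whose image is the Fitting ideal of $\cO_Y$, namely $\cI$. The operator $\theta_i$ acts on
$\det C$ by the trace of $f_i$, which is zero because $0<\deg f_i<D$. So we have an equivariant exact sequence
\[0\to K\to T\to\cI\to0,\]
with the $\theta_i$ acting by zero on $\cI$. In particular $\cI$ is a direct summand of $\Kos(\cI)$, and it suffices to prove that
\begin{equation}\label{eq:goal}
\HH^1(\Kos(T)(m))=0\qquad\text{and}\qquad\HH^2(\Kos(K)(m))=0.
\end{equation}

Since $G\to A$ is surjective, $L_C\simeq L\oplus\bigoplus S(-|\beta|)$ as an $S$-module, the sum being over the basis
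monomials with $|\beta|\ge d$. Hence $T$ is quasi-isomorphic to a direct sum of complexes
$(\wedge^{|\Sigma|}F)(\sum_{\beta\in\Sigma}|\beta|)$, where each $\Sigma$ is a set of basis monomials. These are
$b$-bounded by \eqref{eq:b}. As $(m-d_J)+(1+|J|)\ge b$, all groups $\HH^{1+|J|}(T(m-d_J))$ vanish. This proves the first half of \eqref{eq:goal}.

\smallskip\noindent\emph{Step 2: the associated graded complex.}
Filter $T$ by the tensor product filtration, normalized so that $\det C\otimes(\det C)^{-1}$ lies in degree $0$. The
inclusion $\gr L_C\subset I_Y\oplus(S\otimes\bar\fn)$ is an equality of sheaves, because $S\to A$ is surjective in large
degrees. Thus $\gr T=\wedge^q\gr\Phi\otimes(\det\gr C)^{-1}$ still surjects onto $\cI$, and so $\gr K=\ker(\gr T\to\cI)$.
The operator $\theta_i$ raises the filtration by at most $\deg f_i$. Therefore $\Kos(K)$ has a filtration, finite in each
term, with associated graded complex $\Kos(\gr K)$. It suffices to show that $\HH^2(\Kos(\gr K)(m))=0$.

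Let $\varepsilon:P\to I_Y$ be the minimal free resolution over $S$. Make $\Psi=P\oplus(S\otimes\bar\fn)$ a complex of
$\gr C$-modules by letting $f\in\bar\fn$ send $y\in P_0$ to $\varepsilon(y)\otimes f$ and annihilate $P_i$ for $i>0$. It resolves
$I_Y\oplus(S\otimes\bar\fn)$. So there is a $\gr C$-linear comparison map $\gr\Phi\to\Psi$, which is a quasi-isomorphism of
complexes of sheaves. We may therefore replace $\gr T$ by
\[\wedge^q\Psi\otimes(\det\gr C)^{-1}=\bigoplus_{l\ge0}\wedge^{l+1}P\otimes(\wedge^l\bar\fn)^*,\]
where the dual of the degree $e$ part of $\wedge^l\bar\fn$ carries the twist $\cO(e)$. The map to $\cI$ is $\varepsilon$ on the
summand $l=0$ and zero on the others. Each $\theta_i$ is the sum of the dual action on $(\wedge^l\bar\fn)^*$ and a map lowering $l$
by one. Filtering by $l$ and discarding the exact complex $\ker(P\to\cI)$, we are reduced to proving
\begin{equation}\label{eq:piece}
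\HH^2\big(\wedge^{l+1}P\otimes\Kos((\wedge^l\bar\fn)^*)(m)\big)=0\qquad\text{for }l\ge1.
\end{equation}

\smallskip\noindent\emph{Step 3: vanishing.}
The complex $\Kos((\wedge^l\bar\fn)^*)$ is the sum over $w$ of $\cO(w)$ tensored with a complex of vector spaces, whose
$i$-th term is $\bigoplus_{|J|=i}((\wedge^l\bar\fn)_{w+d_J})^*$. Suppose that this complex of vector spaces has nonzero $i$-th homology. We must show that
\[\HH^{2+i}(\wedge^{l+1}P(m+w))=0.\]
Note that $w\ge e_l-i-\epsilon\ge e_l-\sigma$.

If $w\ge D-\sigma$, then $w\ge(l+1)\reg(Y)$ by \eqref{eq:D}. Since $P$ is $\reg(Y)$-bounded, Lemma~\ref{lem:van}(a) applies.

If $w<D-\sigma$, only degrees below $D$ occur, and there $\wedge^l\bar\fn$ agrees with $\wedge^l\fn$. By Lemma~\ref{lem:depth},
either $i\ge r-1$ or $i\ge l$. In the first case Lemma~\ref{lem:van}(b) applies, since $\wedge^{l+1}P$ is exact off $Y$. In the
second case $2+i>l+1$, and \eqref{eq:el} gives
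\[m+w+2+i\ge b+e_l+1>(l+1)d.\]
Since $P\simeq E$, we conclude by \eqref{eq:high}. This proves \eqref{eq:piece}.
\end{proof}

\subsection*{Lifting to infinitesimal neighborhoods}

\begin{Lem}\label{lem:nbhd}
If $1\le l\le r-1$ and $m+1\ge(r-1)(t+4)(d-1)$, then $\HH^1(E^{\otimes l}\otimes\cO_Y(m))=0$.
\end{Lem}
\begin{proof}
Put $\cN=E\otimes\cO_Y$. By means of the unit and the multiplication, $\cO_Y$ is a retract of its derived tensor powers. So
$E^{\otimes l}\otimes\cO_Y$ is a retract of the $l$-th derived tensor power of $\cN$, and we prove the vanishing for the latter.

Choose a Tate resolution $\mathcal T\to A$, that is, an $R$-free resolution which is a commutative differential graded algebra
with $\mathcal T_0=R$. Put $M=\mathcal T\otimes_SA$. It represents $A\otimes^{\mathbf L}_SA$, so by Lemma~\ref{lem:cone} it is
quasi-isomorphic to a $2(d-1)$-bounded complex. Let $\overline M$ be the kernel of the multiplication $M\to A$. Then
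$M=A\oplus\overline M$, and $\overline M\simeq\cN[1]$ as complexes of sheaves.

The ideal $\overline M_0\subset M_0$ is generated by the elements $\delta_i=x_i\otimes1-1\otimes x_i$ for $i<t$. For $f$ in a basis of
$(I_X)_d$, write $f\otimes1=\sum_i\varphi_{if}\delta_i$. This defines maps
\[\textstyle\bigoplus_fM(-d)\xrightarrow{\ \varphi\ }M(-1)^t\xrightarrow{\ \delta\ }\overline M.\]
Each $f\otimes1$ is the boundary of an element of $M_1=\overline M_1$, and multiplication by these elements is a null-homotopy of
$\delta\varphi$. So $\delta$ extends to a map $\Cone(\varphi)\to\overline M$, which is surjective on $H_0$. Complete it to a triangle
$Z\to\Cone(\varphi)\to\overline M$ of complexes of $S$-modules. Then $Z$ has no homology in negative degrees, and the triangle
shows that $\Tor_i^S(Z,\Bbbk)$ lives in degrees $\le3(d-1)+i$. Hence the minimal free resolution of $Z$ is $3(d-1)$-bounded.
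Sheafifying, we get a triangle
\[\Cone(\varphi)[-1]\to\cN\to Z\]
of complexes which are exact off $Y$.

The homology sheaves of $M$ are modules over $\cH_0(M)=\cO_Y\otimes\cO_Y=\cO_Y$. Over this sheaf of rings $\varphi$ becomes the
Jacobian matrix $(\partial f/\partial x_i)_{i<t}$. It is surjective, since $(I_X)_d$ generates $\cI_X(d)$ and $\pi_\Lambda$ is
unramified. So the Buchsbaum--Rim complex of $\varphi$ over $M_0$, tensored with $M$, is exact as a complex of sheaves. It follows
that $\Cone(\varphi)[-1]$ is an iterated extension of copies of
\[M\big(-(t+1+k)d+t+k\big)[k],\qquad k\ge0.\]

Put $a=t(d-1)+3d-2$. We have shown that, in the derived category, $\cN$ is an iterated extension of complexes $W[k]$ with $k\ge0$,
where $W$ is $(a+k(d-1))$-bounded and exact off $Y$. The same then holds for the $l$-th tensor power of $\cN$, with $la$ in place of
$a$. For such a $W$, the group $\HH^{1+k}(W(m))$ vanishes by Lemma~\ref{lem:van}(b) if $k\ge r$. If $k\le r-1$, it vanishes by
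Lemma~\ref{lem:van}(a), because
\[la+k(d-2)\le(r-1)(a+d-2)=(r-1)(t+4)(d-1)\le m+1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $m+1$ be the asserted bound. By Lemma~\ref{lem:nbhd} and the triangles
$E^{\otimes(l+1)}\to E^{\otimes l}\to E^{\otimes l}\otimes\cO_Y$, contraction of the first $r-1$ factors gives a surjection
\[\HH^1(E^{\otimes r}(m))\to\HH^1(E(m))=H^1(\cI(m)).\]
We show that this map is zero. The sequence \eqref{eq:left} for $F\to G'$ with $j=1$ ends with
\[0\to K'\to\wedge^gF\otimes\det G'^*\to E\to0.\]
The middle term is $b$-bounded, so the connecting map $\partial:\HH^1(E(m))\to\HH^2(K'(m))$ is injective. If $\xi$ comes from
$\HH^1(E^{\otimes r}(m))$, then $\partial\xi$ comes from $\HH^2(E^{\otimes(r-1)}\otimes K'(m))$. Locally $K'$ is a direct sum of
complexes $\wedge^lE$ with $l\ge2$. By Lemmas~\ref{lem:null} and \ref{lem:van}(c), each of the $r-1$ contractions
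$E^{\otimes j}\otimes K'\to E^{\otimes(j-1)}\otimes K'$ raises the level. So $\partial\xi$ has level $\ge r-1$, and it vanishes by Lemma~\ref{lem:van}(b).
\end{proof}

\subsection*{Splitting along the projected scheme}
Let $F'=\ker(F\to G'')$, a locally free resolution of $\cL'=\ker(\cL\to G'')$.

\begin{Lem}\label{lem:split}
Cut the sequences \eqref{eq:left} and \eqref{eq:right} for $0\to F'\to F\to G''\to0$ into short exact sequences. If the middle term of
one of them involves $\wedge^aF$ with $a>g$, then its three terms are exact off $Y$, and its connecting maps raise the level by one.
\end{Lem}
\begin{proof}
A local section of $\cL$ is a function on an open subset of $\P^n\setminus\Lambda$ which vanishes on $X$. This gives a map
$\cL|_Y\to\cI_X/\cI_X^2$. Locally over $\P^{n-t}$ we can translate the fiber coordinates $u_1,\dots,u_t$ of the projection so that
$\cI_X=(\cI,u_1,\dots,u_t)$. Then $\cL'=\cI\oplus\bigoplus\cO u_i$, and so $\cL'|_Y\to\cI_X/\cI_X^2$ is an isomorphism. Hence the exact
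sequence $0\to\cL'|_Y\to\cL|_Y\to G''|_Y\to0$ splits globally. Fix a splitting.

The sheaf $\cH_i(\wedge^\bullet F)$ is a module over $\cH_0(\wedge^\bullet F)=\wedge^\bullet\cL$. So the splitting defines a multiplication map
\[\wedge^\bullet G''\otimes\cH_i(\wedge^\bullet F')|_Y\to\cH_i(\wedge^\bullet F)|_Y.\]
It commutes with contraction by $G''^*$. It is an isomorphism, since the splitting lifts locally to a decomposition $F=F'\oplus G''$.
By the computation in Lemma~\ref{lem:kos}, the functor $\cH_i(-)|_Y$ therefore turns both locally split sequences into globally split ones.

Locally $F=E\oplus\cO^{g-1}$. Thus for $a>g$, Lemma~\ref{lem:null} shows that $\cI$ annihilates $\cH_i(\wedge^aF)$. The two outer terms of our
short exact sequence are locally summands of the middle one, so $\cI$ annihilates their homology too. Restriction to $Y$ thus
changes nothing, and Lemma~\ref{lem:van}(d) applies.
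\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
For $d=2$ this is Theorem~\ref{thm:Ndp}, so assume $d\ge3$; then $h\ge1$. Let $m+1$ be the integer part of the asserted bound. Apply
\eqref{eq:left} to $0\to E\to F'\to\cO(-1)^t\to0$. It suffices to prove that
\[\HH^{k+1}(W_k(m))=0\quad\text{for all }k\ge0,\qquad W_k=(\wedge^{t+1+k}F')(t+k).\]
For $k\ge r$ this follows from Lemma~\ref{lem:van}(b). Let $k\le r-1$ and $\xi\in\HH^{k+1}(W_k(m))$.

First resolve $W_k$ to the right by \eqref{eq:right}. The $l$-th term $(\wedge^{t+1+k-l}F\otimes\Sym^lG'')(t+k)$ is
$(d+(t+k)(d-1)-l)$-bounded. Since
\[m+1\ge c\ge d+t(d-1)+k(d-2),\]
its twist by $m$ has vanishing $\HH^{k+1-l}$ for $0\le l\le k$. Hence $\xi$ lifts through the first $k+1$ connecting maps. For $l<k-h$ we
have $t+1+k-l>g$, so Lemma~\ref{lem:split} shows that $\xi$ has level $\ge k-h$.

Next resolve $W_k$ to the left by \eqref{eq:left}. We get exact sequences $0\to Z_{l+1}\to T_l\to Z_l\to0$ with $Z_0=W_k$ and
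\[T_l=(\wedge^{g+k+l}F\otimes\Sym^lG''^*\otimes\det G''^*)(t+k).\]
The complex $T_l$ is $(b+(k+l)(d-1))$-bounded. Let $\xi_l\in\HH^{k+l+1}(Z_l(m))$ be the successive images of $\xi_0=\xi$. By
Lemma~\ref{lem:split}, $\xi_l$ has level $\ge k+l-h$. (The lemma does not cover the step $k=l=0$, but then $\xi_1$ has level $\ge0\ge1-h$ anyway.)

Suppose that $\xi_l\ne0$. Then $2(k+l)\le r+h-1$: this is clear if $k+l=0$, and otherwise it follows from Lemma~\ref{lem:van}(b). Therefore
$m+1\ge b+(k+l)(d-2)$, so $\HH^{k+l+1}(T_l(m))=0$ and $\xi_{l+1}\ne0$. Since $2(k+l)\le r+h-1$ cannot hold for all $l$, we must have $\xi=0$.
\end{proof}

\section{Extremal examples and the optimal bound}

Fix $r\ge1$, $d\ge2$ and $t\ge1$.

\begin{Ex}\label{ex:b}(A smooth variety with $\reg(Y)\ge b$)\\
Take $e>r+t$, $n=r+e$, and a linear space $\Pi=\P^{t+1}\subset\P^n$. A general $d\times(d+t)$ matrix $M_0$ of linear forms on $\Pi$ drops
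rank, by exactly one, on a reduced set $\Gamma$ of $\binom{d+t}{d-1}=b$ points. Choose $\Lambda=\P^{t-1}\subset\Pi$ disjoint from all lines
joining two points of $\Gamma$. Let $M$ be general among the $d\times(d+e-1)$ matrices of linear forms on $\P^n$ which restrict to
$(M_0\mid0)$. Let $X$ be defined by its maximal minors, so that $X\cap\Pi=\Gamma$ as schemes.

For $x\notin\Pi$, the value $M(x)$ runs through all matrices as $M$ varies. Matrices of corank $\ge2$ have codimension $2e+2>n$. By
generic smoothness, $X$ is smooth of codimension $e$ off $\Pi$. The same is true at a point of $\Gamma$: the tangent space of $\Pi$ injects
into the $e$-dimensional normal space of the corank one locus, and the other $n-t-1$ derivatives of $M$ are general. By the
Eagon--Northcott complex, $X$ is arithmetically Cohen--Macaulay with a $d$-linear resolution. So $X$ is a smooth connected $r$-fold with $\reg(X)=d$.

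A line through $q\in\Lambda$ which lies in $\Pi$ meets $X$ in length at most one. If a line through $q$ is secant or tangent to $X$ at
$x\notin\Pi$, then there are row vectors $\lambda\neq0$ and $\lambda'\neq0$ with $\lambda M(x)=0$ and
\[\lambda'M(x)=s\lambda'M(q)\ \text{ for some }s\ne0,\qquad\text{or}\qquad\lambda'M(x)=\lambda M(q).\]
Since $M(q)$ has rank $d$, the vectors $\lambda,\lambda'$ are independent. So these are $2(d+e-1)$ independent conditions on $M$. They depend
on at most $n+(t-1)+(2d-1)$ parameters, a smaller number because $e>r+t$. Hence no such line exists for general $M$, and
$\pi_\Lambda$ is an isomorphism onto its image $Y$. The image of $\Pi$ is a line meeting $Y$ in exactly $b$ points. Thus $I_Y$ has a minimal
generator of degree $\ge b$.
\end{Ex}

\begin{Ex}\label{ex:c}(A reduced scheme with $\reg(Y)\ge c$)\\
Let $p_1,\dots,p_{r+t}$ be general forms of degree $d-1$ in $S'=\Bbbk[z_0,\dots,z_r]$. Adjoin variables $v_{ij}$ for $1\le i\le r+t$ and
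$1\le j\le3$ to obtain $R$. Let $I$ be generated by all $p_iv_{ij}$ and all products of two distinct variables $v_{ij}$. Then $A=R/I$ fits into an exact sequence
\[0\to\bigoplus_{i,j}\big(S'[v_{ij}]/(p_i)\big)(-1)\to A\to S'\to0.\]
So $A$ is Cohen--Macaulay of dimension $r+1$ and regularity $d-1$. It embeds into $S'\times\prod S'[v_{ij}]/(p_i)$, so it is reduced. It
defines the union $X$ of $\P^r$ and of cones over the hypersurfaces $\{p_i=0\}$, and $\reg(X)=d$.

Choose $w_1,\dots,w_{r+t}\in\Bbbk^t$, any $t$ of which are independent. Let $S$ be generated by the kernel of the map $R_1\to\Bbbk^t$ given
by $z_a\mapsto0$ and $v_{ij}\mapsto w_i$. Its image $B\subset A$ contains every $v_{ij}^l$ with $l\ge2$; for instance,
$v_{i1}^l=(v_{i1}-v_{i2})^{l-1}(v_{i1}-v_{i3})$. Therefore
\[A/B=\coker\big(S'(-d)^{r+t}\to S'(-1)^t\big),\]
where the $i$-th column is $p_iw_i$. At most $r$ of the $p_i$ vanish at any point of $\P^r$, so $A/B$ has finite length. Thus the center
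misses $X$ and the projection is isomorphic. The Buchsbaum--Rim complex is the minimal resolution of $A/B$. Its last term lies in
homological degree $r+1$ and is generated in degree $(r+t)d-t-r+1$. So the top degree of $A/B$ is $c-2$. Since
$A/B\subset H^1_*(\cI_Y)$, we get $\reg(Y)\ge c$. For $(r,d,t)=(3,3,1)$ this gives $\reg(Y)\ge7>6=b$.
\end{Ex}

\begin{Coro}\label{cor:opt}
Let $\rho(r,d,t)$ be the largest regularity of an isomorphic projection, from a center $\P^{t-1}$, of an $r$-dimensional $d$-regular
closed subscheme of a projective space. Then
\[\max\{b,c\}\le\rho(r,d,t)\le b+\min\Big\{(r-1)(d-2),\binom{r-t}2\Big\}<2\max\{b,c\}.\]
Moreover:
\begin{enumerate}
\item[(a)] If $d=2$, or $r\le t+1$, or $d\ge10(r-1)$, then $\rho(r,d,t)=\binom{t+d}{t+1}$, and a smooth variety attains this value.
\item[(b)] If $r\ge3\binom{t+d-1}{t}$, or if $t=1$ and $d\in\{r,r+1\}$, then $\rho(r,d,t)=t(d-1)+r(d-2)+2$, and a reduced arithmetically
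Cohen--Macaulay scheme attains this value.
\end{enumerate}
\end{Coro}
\begin{proof}
The lower bounds are Examples~\ref{ex:b} and \ref{ex:c}. The upper bound follows from Theorems~\ref{thm:Ndp} and \ref{thm:main}(a), and it
equals $b$ if $d=2$ or $r\le t+1$. By \eqref{eq:b} we have $b\ge t\binom d2$. If $d\ge10(r-1)$, this is at least $(r-1)(t+4)(d-1)$, so
Theorem~\ref{thm:main}(b) completes (a).

Again by \eqref{eq:b}, $b\le d+t(d-1)+h(d-2)$, while $c=d+t(d-1)+(r-1)(d-2)$. So the bound in Theorem~\ref{thm:main}(c) equals $c$ once
$r\ge3h+1$. Finally, for $t=1$ we have $b+\binom{r-1}2-c=\frac12(d-r)(d-r-1)$, which vanishes for $d\in\{r,r+1\}$.
\end{proof}

If any two of $r,d,t$ are fixed, Corollary~\ref{cor:opt} gives the exact value for all but finitely many values of the third. We have not
settled the intermediate range.

\begin{Qu}
Is $\rho(r,d,t)=\max\{b,c\}$ for all $r\ge1$, $d\ge2$ and $t\ge1$? The schemes of Example~\ref{ex:c} are reducible. Does
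$\reg(Y)\le\binom{t+d}{t+1}$ hold for every smooth $d$-regular variety $X$?
\end{Qu}

\begin{thebibliography}{EGHP}

\bibitem[AHK]{AHK} J. Ahn, K. Han and S. Kwak, \emph{On the first non-trivial strand of syzygies of projective schemes and condition ${\rm ND}(\ell)$}, arXiv:2011.06785.

\bibitem[AK1]{AK1} J. Ahn and S. Kwak, \emph{Graded mapping cone theorem, multisecants and syzygies}, J. Algebra 331 (2011), 243--262. Numbering as in arXiv:0804.3757.

\bibitem[AK2]{AK2} J. Ahn and S. Kwak, \emph{The regularity of partial elimination ideals, Castelnuovo normality and syzygies}, J. Algebra 533 (2019), 1--16.

\bibitem[AR]{AR} A. Alzati and F. Russo, \emph{On the $k$-normality of projected algebraic varieties}, Bull. Braz. Math. Soc. (N.S.) 33 (2002).

\bibitem[BP]{BP} M. Brodmann and E. Park, \emph{On linear projections of quadratic varieties}, Proc. Amer. Math. Soc. 144 (2016), 2307--2314.

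\bibitem[CFN]{CFN} M. Chardin, A. L. Fall and U. Nagel, \emph{Bounds for the Castelnuovo--Mumford regularity of modules}, arXiv:math/0609018.

\bibitem[CKP]{CKP} Y. Choi, S. Kwak and E. Park, \emph{On syzygies of non-complete embedding of projective varieties}, Math. Z. 258 (2008), 463--475.

\bibitem[E]{E} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[EGHP]{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, \emph{Restricting linear syzygies: algebra and geometry}, Compositio Math. 141 (2005), 1460--1478.

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. 72 (1983), 491--506.

\bibitem[KP]{KP} S. Kwak and E. Park, \emph{Some effects of property $N_p$ on the higher normality and defining equations of nonlinearly normal varieties}, J. Reine Angew. Math. 582 (2005), 87--105.

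\bibitem[Y]{Y} F. Yang, \emph{A proof of the Eisenbud--Huneke--Ulrich conjecture}, arXiv:2609.25385.

\end{thebibliography}

\end{document}
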